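\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\io}{\int_{\Omega}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}

\title{A short derivation of the optimality conditions\\ for weighted Wasserstein geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Ambrosio and Santambrogio showed that geodesics of a Wasserstein metric weighted by an $L^q$ norm of the density solve a compressible Euler system with negative pressure. A short proof is given, based on shearing the curve with an amplitude which varies no faster than the curve itself. A first order expansion with uniform remainder then replaces all differentiations under the integral sign, and no uniform lower bound on the speed is needed.

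\section{Introduction}

Fix $p,q>1$, $\alpha,\beta>0$ and a closed convex set $\Omega\subset\R^d$. Let $W_p(\Omega)$ be the space of probability measures on $\Omega$ with finite $p$-th moment, with its Wasserstein distance $W_p$. Put $L_q(\nu)=\io u^q\,dx$ if $\nu=u\lcal^d$, and $L_q(\nu)=+\infty$ if $\nu$ has no density. For $\mu_0\neq\mu_1$, let $\Gamma(\mu_0,\mu_1)$ be the set of Lipschitz curves $\mu:[0,1]\to W_p(\Omega)$ from $\mu_0$ to $\mu_1$. This note concerns the minimizers in $\Gamma(\mu_0,\mu_1)$ of
$$
\F(\mu)=\int_0^1F(t)^\alpha V(t)^\beta\,dt,\qquad F(t)=L_q(\mu_t),\quad V(t)=|\mu'|(t)^p,
$$
where $|\mu'|$ is the metric derivative and $\infty\cdot0=0$.

The weighted length, $\alpha=1$ and $\beta=1/p$, goes back to Brancolini, Buttazzo and Santambrogio \cite{BBS}, who studied the existence of minimizers. The main theorem of Ambrosio and Santambrogio \cite[Theorem~2.6]{AS} says that the density and the velocity of a minimizer solve the Euler-type system \eqref{system} below. They push $\mu_t$ forward by a smooth map $id+\ve\xi(t,\cdot)$ and find a velocity field for the new curve by a Lebesgue point argument. They then differentiate in $\ve$, by three dominated convergence arguments, the weight, the kinetic term and the time integral. The last of these assumes $V\geq V_0>0$ \cite[Theorem~2.4]{AS}. This bound is absent from their final statement, and they secure it only for $\beta=1/p$, by a change of parameter.

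Similar equations hold for actions of the form ``kinetic minus potential energy'', see \cite{GNT}. Hynd and Kim \cite[Theorem~3.1]{HK} give a concise derivation, with the same deformations, when the potential is Lipschitz on $W_p(\R^d)$. Their theorem does not cover $\F$, since $L_q$ is not even continuous and enters as a factor. The product is the real difficulty: a smooth deformation may change the speed by an amount of order $\ve$, and the resulting term $\ve F^\alpha V^{\beta-1/p}$ is not dominated by $F^\alpha V^\beta$ where the curve is slow.

We avoid this difficulty through the choice of the competitor. We use only the shears
$$
x\mapsto x+\ve\,a(t)\varphi(x)\,e,\qquad\text{with}\quad |a'|\leq2|\mu'|.
$$
They change the weight and the kinetic term by \emph{factors} $1+O(\ve)$, uniformly in time. The integrand can therefore be expanded with a remainder $o(\ve)F^\alpha V^\beta$, and the expansion is simply integrated. For an explicit $a$, the first order term is a weighted $L^1$ norm of the error in the momentum balance, so this error is zero.

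The ideas of deforming the curve and of estimating the new speed by a non-minimal velocity field are those of \cite{AS}. The choice of $a$ comes from the classical proof of the du Bois-Reymond lemma. Restricting the derivative of a variation so as to reach the Euler equation in integrated form is also a known device in one-dimensional problems; see \cite{Reid,FM} for this circle of ideas. The only fact about $W_p$ in the derivation is the description of Lipschitz curves by the continuity equation \cite{AGS}, which is already needed to state the theorem.

\section{Optimality Conditions by Shearing}

\subsection{The sheared curve}

\begin{defi}
A \emph{velocity field} of a narrowly continuous curve $\mu:[0,1]\to W_p(\Omega)$ is a Borel field $\vv$ such that $\Vert\vv_t\Vert_{L^p(\mu_t)}$ is integrable in $t$ and
\begin{equation}\label{ce}
\int_0^1\!\!\io(\partial_t\psi+\vv_t\cdot\nabla\psi)\,d\mu_t\,dt=0
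\qquad\text{for all }\psi\in C^\infty_c(]0,1[\times\R^d).
\end{equation}
\end{defi}

As $\psi$ need not vanish on $\partial\Omega$, this is the weak form of the continuity equation together with the no-flux condition. By \cite[Theorem~8.3.1]{AGS}, a curve with a velocity field $\vv$ is absolutely continuous and
\begin{equation}\label{speed}
|\mu'|(t)\leq\Vert\vv_t\Vert_{L^p(\mu_t)}\qquad\text{for a.e. }t.
\end{equation}
Conversely, every Lipschitz curve has a velocity field giving equality in \eqref{speed}, called its \emph{tangent field}.

From now on $\mu\in\Gamma(\mu_0,\mu_1)$ satisfies $\F(\mu)<+\infty$, $\vv$ is its tangent field, and
$$
\sigma=|\mu'|=V^{1/p}\in L^\infty(0,1),\qquad E=F^\alpha V^\beta\in L^1(0,1).
$$
For a.e.\ $t$ with $V(t)>0$ we have $0<F(t)<+\infty$, and we write $\mu_t=u_t\lcal^d$. Since $\mu_0\ne\mu_1$, both $\int_0^1\sigma\,dt$ and $\F(\mu)$ are positive. In the next two lemmas we fix a unit vector $e$ and a function $\varphi\in C_c^\infty(\Omega^\circ)$, where $\Omega^\circ$ is the interior of $\Omega$.

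\begin{lem}\label{shear}
Let $a:[0,1]\to\R$ be Lipschitz with $a(0)=a(1)=0$, and set
$$
T_t(x)=x+\ve a(t)\varphi(x)e,\qquad w=a'\varphi+a\,\vv\cdot\nabla\varphi .
$$
For small $|\ve|$ the curve $\mu^\ve_t=(T_t)_\sharp\mu_t$ belongs to $\Gamma(\mu_0,\mu_1)$, and $\F(\mu^\ve)\leq\int_{\{V>0\}}F_\ve^\alpha V_\ve^\beta\,dt$, where
$$
F_\ve(t)=\io u_t^q\,(1+\ve a\,\partial_e\varphi)^{1-q}\,dx,\qquad
V_\ve(t)=\io|\vv_t+\ve we|^p\,d\mu_t .
$$
\end{lem}

\begin{proof}
For small $|\ve|$, $T_t$ maps each line parallel to $e$ to itself with derivative $1+\ve a\,\partial_e\varphi\geq1/2$. So it is a diffeomorphism of $\R^d$ with this Jacobian, and it preserves $\Omega$ because it fixes every point outside $\Omega$. A change of variables gives $L_q(\mu_t^\ve)=F_\ve(t)$.

Using $\psi(t,T_t(x))$ as a test function in \eqref{ce}, we get
$$
\int_0^1\!\!\io\big[(\partial_t\psi)(t,T_t)+(\vv_t+\ve we)\cdot(\nabla\psi)(t,T_t)\big]\,d\mu_t\,dt=0 .
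$$
This is the chain rule when $a$ is smooth, and it follows for Lipschitz $a$ by approximating $a$ in $W^{1,1}(0,1)$. Thus $(\vv_t+\ve we)\circ T_t^{-1}$ is a velocity field of the narrowly continuous curve $\mu^\ve$, and \eqref{speed} gives $|(\mu^\ve)'|^p\leq V_\ve$. As $V_\ve$ is essentially bounded, $\mu^\ve$ is Lipschitz. Its endpoints are $\mu_0$ and $\mu_1$.

The bound on $\F(\mu^\ve)$ follows provided that $V_\ve=0$ a.e.\ on $\{V=0\}$. This holds when $a'=0$ a.e.\ on $\{V=0\}$, \emph{which we take as part of the hypothesis on $a$}.
\end{proof}

\subsection{The balance of momentum}

At times where $V>0$ define
\begin{equation}\label{HK}
H=\alpha(1-q)F^{\alpha-1}V^\beta,\qquad K=p\beta F^\alpha V^{\beta-1},
\end{equation}
and introduce the momentum and its flux,
$$
\mm=Ku|\vv|^{p-2}\vv,\qquad \Pi=\mm\otimes\vv+Hu^qI .
$$
As usual $|\vv|^{p-2}\vv=0$ where $\vv=0$. At times where $V=0$ we put $\mm=0$ and $\Pi=0$. H\"older's inequality and the definitions give
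\begin{equation}\label{bounds}
\sigma\io|\mm_t|\,dx\leq p\beta E,\qquad
\io|\Pi_t|\,dx\leq\big(p\beta+\alpha(q-1)\big)E,
\end{equation}
where $|\Pi_t|$ is the operator norm. Hence, if
$$
P(t)=\io\varphi\,e\cdot\mm_t\,dx,\qquad S(t)=\io e\cdot\Pi_t\nabla\varphi\,dx,
$$
both $\sigma P$ and $S$ are integrable on $[0,1]$.

\begin{lem}\label{balance}
If $\mu$ minimizes $\F$, then $P(t)-\int_0^tS(r)\,dr$ is equal to a constant a.e.\ on $\{V>0\}$.
\end{lem}

\begin{proof}
Set
$$
R(t)=P(t)-\int_0^tS\,dr-c,\qquad a(t)=\int_0^t(\sign R-k)\,\sigma\,dr,
$$
choosing first $c$ so that $\int_0^1R\sigma\,dt=0$, and then $k\in[-1,1]$ so that $a(1)=0$. Then $|a'|\leq2\sigma$. In particular $a$ is Lipschitz and $a'=0$ a.e.\ on $\{V=0\}$, so Lemma~\ref{shear} applies. An integration by parts gives
\begin{equation}\label{residual}
\int_0^1(a'P+aS)\,dt=\int_0^1a'R\,dt=\int_0^1|R|\,\sigma\,dt .
\end{equation}

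Consider the times where $V>0$, and put $\rho=\sigma+|\vv|$. The bound on $a'$ yields $|w|\leq C\rho$ with $C$ independent of $(t,x)$. So $\vv/\rho$ and $we/\rho$ stay in a fixed ball. The gradient of $y\mapsto|y|^p$ is uniformly continuous on bounded sets, and therefore, by homogeneity,
$$
|\vv+\ve we|^p=|\vv|^p+\ve p|\vv|^{p-2}(\vv\cdot e)\,w+o(\ve)\rho^p .
$$
Here and below $o(\ve)$ is \emph{uniform in $(t,x)$}. Also,
$$
(1+\ve a\,\partial_e\varphi)^{1-q}=1+\ve(1-q)a\,\partial_e\varphi+o(\ve).
$$
Integrate these two formulas against $\mu_t$ and $u_t^q\,dx$ respectively. Since $\io\rho^p\,d\mu_t\leq2^pV$, we obtain
$$
\frac{F_\ve}{F}=1+\ve A+o(\ve),\qquad \frac{V_\ve}{V}=1+\ve B+o(\ve),
$$
where
$$
A=\frac{(1-q)a}{F}\io u_t^q\,\partial_e\varphi\,dx,\qquad
B=\frac pV\io|\vv_t|^{p-2}(\vv_t\cdot e)\,w\,d\mu_t
$$
are bounded functions of $t$. By \eqref{HK}, $E(\alpha A+\beta B)=a'P+aS$, so that
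$$
F_\ve^\alpha V_\ve^\beta=E+\ve(a'P+aS)+o(\ve)E .
$$
Now integrate over $\{V>0\}$; outside this set $E$, $P$ and $S$ vanish. Minimality, Lemma~\ref{shear} and \eqref{residual} give
$$
0\leq\F(\mu^\ve)-\F(\mu)\leq\ve\int_0^1|R|\,\sigma\,dt+o(\ve)\F(\mu).
$$
Taking $\ve<0$ small shows that $R\sigma=0$ a.e.
\end{proof}

\subsection{The Euler system}

For $\beta=1/p$ the coefficient $K=F^\alpha V^{1/p-1}$ is finite only where $V>0$. For this one exponent, therefore, the system makes sense only if $V>0$ a.e., and this is understood in the statement. Any such parametrization is allowed; for curves with pauses see Remark~\ref{pauses}.

\begin{teo}[{\cite[Theorem~2.6]{AS}}]\label{main}
Suppose that $\mu$ minimizes $\F$ in $\Gamma(\mu_0,\mu_1)$ and that $\F(\mu)<+\infty$. With $H$ and $K$ as in \eqref{HK}, its density $u$ and its tangent field $\vv$ satisfy, in the sense of distributions,
\begin{equation}\label{system}
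\begin{cases}
\partial_t\big(Ku|\vv|^{p-2}\vv\big)+K\nabla\cdot\big(u|\vv|^{p-2}\vv\otimes\vv\big)+H\nabla u^q=0&\text{in }\Omega^\circ,\\
\partial_tu+\nabla\cdot(u\vv)=0&\text{in }\Omega^\circ,\\
u\vv\cdot n=0&\text{on }\partial\Omega,\\
u_t\lcal^d\to\mu_0\text{ as }t\downarrow0,\qquad u_t\lcal^d\to\mu_1\text{ as }t\uparrow1.
\end{cases}
\end{equation}
\end{teo}

\begin{proof}
We first check that $V>0$ a.e.\ for the other exponents too. If $\beta<1/p$ there is no such minimizer: running $\mu$ at double speed and resting for the remaining time multiplies $\F$ by $2^{p\beta-1}<1$. If $\beta>1/p$, we remove the pauses. Let $\lambda>0$ be the measure of $\{V>0\}$ and $\tau(t)=\lambda^{-1}\lcal^1([0,t]\cap\{V>0\})$. Since $W_p(\mu_s,\mu_t)\leq\Lip(\mu)|\tau(t)-\tau(s)|$, we have $\mu=\nu\circ\tau$ with $\nu\in\Gamma(\mu_0,\mu_1)$, and $|\nu'|\circ\tau=\lambda\sigma$ a.e.\ on $\{V>0\}$. Changing variables, $\F(\nu)=\lambda^{p\beta-1}\F(\mu)$, so $\lambda=1$.

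In particular $u_t$ exists for a.e.\ $t$, and the last three lines of \eqref{system} restate \eqref{ce} and the continuity of $\mu$.

Apply Lemma~\ref{balance} to the coordinate vectors $e$ and to a countable set of functions $\varphi$ which is dense in $C_c^\infty(\Omega^\circ)$ for the $C^1$ norm. By \eqref{bounds}, $\mm_t\in L^1(\Omega)$ for a.e.\ $t$ and $\Pi\in L^1(]0,1[\times\Omega)$. So, for all $s,t$ outside a null set,
\begin{equation}\label{integrated}
\mm_t=\mm_s-\nabla\cdot\int_s^t\Pi_r\,dr\qquad\text{in }\mathcal D'(\Omega^\circ).
\end{equation}
Fix $s$. Then \eqref{integrated} exhibits $\mm$ as a distribution on $]0,1[\times\Omega^\circ$, and differentiating it in $t$ gives $\partial_t\mm+\nabla\cdot\Pi=0$. Explicitly, for $\xi\in C_c^\infty(]0,1[\times\Omega^\circ;\R^d)$, testing \eqref{integrated} with $\partial_t\xi(t,\cdot)$ and integrating by parts in $t$ yields
\begin{equation}\label{weak}
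\int_0^1\Big(\io\mm_t\cdot\partial_t\xi\,dx\Big)dt+\int_0^1\!\!\io\Pi_t:\nabla\xi\,dx\,dt=0 .
\end{equation}
This is the first line of \eqref{system}, in the weak form of \cite[Corollary~2.5]{AS}.
\end{proof}

Consequently \eqref{system} has a solution whenever $\F$ attains a finite minimum; if $\beta=1/p$, take the minimizer with constant speed. The statement in \cite{AS} closes by quoting \cite{BBS} for the existence of minimizers, and we rely on the same source, with the same scope. In particular, for $\alpha=1$, $\beta=1/p$ and $\Omega$ compact and convex with nonempty interior, it is proved there that a finite minimum is attained if $q<1+1/d$, and for every $q$ if $\mu_0$ and $\mu_1$ have densities in $L^q$.

The following two remarks are not used in the proof above.

\begin{rem}\label{pauses}
Lemma~\ref{balance} allows the speed to vanish on a set of positive measure. So \eqref{integrated} holds also for a minimizer with $\beta=1/p$ which has pauses, for a.e.\ $s,t\in\{V>0\}$.
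\end{rem}

\begin{rem}
By \eqref{integrated}, the inner integral in the first term of \eqref{weak} is essentially bounded in $t$. In fact $\mm$ itself is locally integrable in space-time. Under the assumption $V\geq V_0$ used in \cite{AS}, this is immediate from \eqref{bounds}. In general it follows from McCann's theorem that $L_q$ is convex along $W_p$-geodesics (\cite{McCann}; for every $p>1$, \cite[Proposition~9.3.9]{AGS}). Related bounds for additive models are in \cite{LS,GS}.

Indeed, in the setting of Theorem~\ref{main}, take $s<t$ with $M=\max\{F(s),F(t)\}<+\infty$. The set $\{F>M\}\cap\,]s,t[$ is open, as $L_q$ is lower semicontinuous. Suppose that it has a component $]s',t'[$; then $F(s'),F(t')\leq M$. On $[s',t']$ replace $\mu$ by the $W_p$-geodesic from $\mu_{s'}$ to $\mu_{t'}$, run with speed $\theta\sigma$, where $\theta=W_p(\mu_{s'},\mu_{t'})/\int_{s'}^{t'}\sigma\,dr\leq1$. This arc lies in $W_p(\Omega)$ because $\Omega$ is convex, and $L_q\leq M$ along it. Hence $\F$ strictly decreases, which is impossible.

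Thus $F\leq M$ on $[s,t]$. Being finite a.e., $F$ is locally bounded in $]0,1[$. Since $p\beta\geq1$, so is $\Vert\mm_t\Vert_{L^1}\leq p\beta F^\alpha\sigma^{p\beta-1}$.
\end{rem}

\end{document}
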